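# Polynomial state preparation in linear size without ancillas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every $n$-qubit state whose amplitudes are the values of a degree-$d$ polynomial can be prepared to error $\epsilon$ by $O(d+\log(1/\epsilon))$ one- and two-qubit gates and one layer of Hadamard gates. The circuit uses no ancillas, measurements or coherent arithmetic. Its size does not depend on the filling fraction $\mathcal F$ of the function. This improves on the $O(nd/\mathcal F)$ gates and three ancillas of McArdle, Gilyén and Berta, and on later methods for polynomial states. A matching lower bound shows that the worst-case gate count is $\Theta(n+d)$ for small errors in the range $2^{-O(n+d)}\le\epsilon\le 1/d$. As an application, Gaussian and Kaiser window states of every width are prepared with $O(n+\log(1/\epsilon))$ gates and no ancillas.

## I. Introduction

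*Problem setting.* Let $N=2^n$, and let $p$ be a complex polynomial of degree at most $d$ that does not vanish on all of $\{0,\dots,N-1\}$. The task is to prepare

$$|\Psi_p\rangle=\frac1{\|p\|}\sum_{x=0}^{N-1}p(x)|x\rangle,\qquad \|p\|^2=\sum_{x=0}^{N-1}|p(x)|^2 .$$

Through polynomial approximation, this covers many of the smooth states used in simulation, phase estimation and finance.

McArdle, Gilyén and Berta [1] prepare such smooth states by applying quantum singular value transformation (QSVT) to a block-encoding of the sine function. Their cost $O(nd/\mathcal F)$ has three factors: the size of the block-encoding, the degree, and the number of rounds of amplitude amplification. Here $\mathcal F$ is the filling fraction, the ratio of the root-mean-square value of the function to its maximum. For a polynomial it can be of order $1/d$. We turn the product of the first two factors into a sum and remove the third.

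*Framework.* Circuits consist of arbitrary one- and two-qubit unitaries acting on any pair of qubits, and they start from the all-zero state. Errors are Euclidean distances, which also bound trace distances. We write $L=\log_2(1/\epsilon)$, with $0<\epsilon\le1/2$.

*Approach.* We load $O(d+L)$ samples and interpolate them to the full grid. The samples have norm $O(\|p\|)$, so the filling fraction never enters. Two obstacles stand between this idea and a linear gate count.

The first is that a polynomial can oscillate faster near the endpoints, where interpolation from a uniform grid is unstable. We use intervals that shrink geometrically toward each endpoint. On each one we split $p$ into a part of lower degree and a very small remainder, so that the costs of all intervals form a convergent series.

The second is that Fourier interpolation applies a phase $e^{i\omega z}$, which ordinarily takes one gate for each pair of a bit of $\omega$ and a bit of $z$. We obtain this phase from a small auxiliary register, or bus, that satisfies the Weyl commutation relation to high order. The bus is borrowed from output qubits that are not yet in use.

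*Related work.* Polynomial states have been prepared with matrix product states [2], with QSVT and its variants [2–4], and with alias sampling [5]. Recent quantum Hahn transforms [6,7] give a further route: load the coefficients of $p$ in an orthogonal basis, then apply the transform. Periodic functions can be loaded from their Fourier coefficients [8,9]. Table I compares these methods.

Several ingredients below have precedents:

- Dyadic segments are used in piecewise QSVT [10].
- Fourier interpolation of quantum states appears in [11], and local interpolation of encoded functions in [12].
- The stability of centred Lagrange stencils and the maximally flat filter in Lemma 4 are classical [13].
- Generating a bilinear phase from a closed loop of controlled displacements is the qubus technique [14].
- The matrices in Lemma 6 come from the Calogero–Moser system [15].
- Householder reflections are used for circuit synthesis in [16].

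A linear-size approximate Fourier transform that consumes auxiliary resource states appears in [17]. We do not use it.

*Outline.* Section II states the upper and lower bounds. Section III applies them to the functions studied in [1], and Section IV gives two extensions. Complete proofs are in the appendices.

## II. Main result

**Theorem 1.** *For every $p$ and $\epsilon$ as above, there is a circuit on $n$ qubits that maps $|0^n\rangle$ to within $\epsilon$ of $|\Psi_p\rangle$. It consists of*

$$O\big(d+\log(1/\epsilon)\big)$$

*gates and at most $n$ further Hadamard gates. The implied constant is absolute.*

*Proof sketch* (full proof in Appendix B). Let $M=\Theta(d+L)$. All qubits after the first $M$ can be left in $|+\rangle$.

Consider the $j$-th dyadic interval from an endpoint. There, the terms of the Newton series of $p$ with degree above roughly $M/j^4$ are very small. The low-degree part is produced on $M$ grid points with $O(M/j^2)$ gates, by loading coarse samples and applying an exact Lagrange filter. One Fourier interpolation, shared by all intervals, then fills in the remaining grid points with $O(M)$ gates. The high-degree terms are regrouped and loaded in the same way.

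The resulting circuit has constant success amplitude and uses a constant number of flag qubits. We amplify the amplitude exactly. Finally we let the leading output qubits serve as the flags, and assemble the state with a constant number of reflections. ∎

**Theorem 2.** *There is a constant $\epsilon_0>0$ with the following property. Let $n\ge2$, $1\le d<N$ and $\epsilon\le\min(\epsilon_0,1/d)$. Then some polynomial of degree at most $d$ requires $\Omega(n+d)$ gates, and some polynomial of degree one requires $\Omega(\min(n,L))$ two-qubit gates. Both bounds allow any number of clean ancillas.*

The proof is in Appendix C. In this range of parameters, Theorem 1 is optimal whenever $L=O(n+d)$.

| Method | Amplitudes | Gates | Ancillas |
|---|---|---|---|
| This work | any polynomial | $O(d+L)$, plus $n$ Hadamards | 0 |
| QSVT [1] | bounded polynomial of $\sin y$ | $O(nd/\mathcal F)$ | 3 |
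| Logarithmic depth [4] | any polynomial | $O(ndL)$ per attempt; success depends on $\mathcal F$ | $O(n)$ |
| Matrix product state [2] | any polynomial, exactly | $O(nd^2)$ | 0 |
| Alias sampling [5] | real polynomial | polynomial in $n,d,L$ | polynomial |
| Hahn transform [6,7] | any polynomial | $O(d)+\mathrm{poly}(n,L)$ | $\mathrm{poly}(n,L)$ |
| Fourier loading [8,9] | trigonometric polynomial over a full period | $O(d+n\log d)$ | 0 |

**Table I.** Costs for degree $d$ and error $2^{-L}$. Reference [5] works over Clifford+$T$.

*Classical pre-computation.* No step enumerates the $N$ amplitudes. The norms we need are sums of polynomials over intervals, which have closed forms. The sampling offset in Lemma 2 is found by bisection, keeping the half with the smaller mean. The remaining data come from linear algebra in dimension $O(d+L)$.

*Comparison.* The Hahn transform already removes $\mathcal F$ and is linear in $d$, but it adds a polynomial number of gates and ancillas. Theorem 1 makes the extra gate cost linear and needs no ancillas. The difference is largest for analytic functions, where $d=O(L)$. We do not improve on the depth of [4], and exact constructions remain smaller when $L\gg nd^2$.

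## III. Applications

Following [1], a function $f$ on $[-1,1]$ defines the state with amplitudes proportional to $f(2x/N)$. Here $-N/2\le x<N/2$ is stored in two's complement. This differs from the convention of Section I by a shift of the argument and one NOT gate.

The Kaiser window is $W_\beta(y)=I_0(\beta\sqrt{1-y^2})/I_0(\beta)$, where $I_0$ is the modified Bessel function.

**Theorem 3.** *The following states can be prepared to error $\epsilon$ without ancillas.*

*(a) Let $f(y)=h(\sin y)$, where $h$ has degree $d\ge1$, $|h|\le1$ on $[-1,1]$, and $\max_{|y|\le1}|f(y)|\ge2/3$. The cost is $O(d+L)$ gates and $n$ Hadamards.*

*(b) Let $f\not\equiv0$ be a fixed function analytic near $[-1,1]$. The cost is $O(L)$ gates and $n$ Hadamards, with a constant depending on $f$.*

*(c) Let $f(y)=e^{-\beta y^2/2}$ or $f=W_\beta$, with any $\beta\ge0$. The cost is $O(n+L)$ gates, with a constant independent of $\beta$.*

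The proof is in Appendix D. The hypotheses of Theorem 1 of [1] imply those of part (a). Every state prepared by that theorem is therefore covered, up to an additional error $\epsilon$, and no parity condition is needed.

*Kaiser window state.* The bound in [1] is $O(n(\beta+1)^{1/4}(\beta+L))$. Part (c) removes the dependence on $\beta$ and makes the dependence on $n$ and $L$ additive.

*Gaussian state.* The bound in [1] is $O(nL^{5/4})$ for $\beta\ge L$. Part (c) gives $O(n+L)$ for all $\beta$.

*Resource estimates.* Compiling each gate by [22] gives an ancilla-free Clifford+$T$ circuit with $T$-count $O\big((d+L)\log((d+L)/\epsilon)\big)$, independent of $n$. We do not claim that this $T$-count is optimal. Our constants are large and unoptimized, so we also claim no improvement on the numerical resource counts of [1].

## IV. Extensions

*Non-smooth functions.* Suppose the amplitudes follow a different degree-$d$ polynomial on each of $2^b$ equal subintervals. Step 4 of Appendix B treats subintervals independently. Taking $M=\Theta(n+d+L)$ there gives an ancilla-free circuit with $O(2^b(n+d+L))$ gates.

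*Fourier series.* Let $f(y)=\sum_{|k|\le d}c_ke^{i\pi ky}$ and $C=\sum_k|c_k|$. Then $|f(z)|\le Ce^{2\pi d}$ for $|z|\le2$. For $N>2d$, Parseval's identity gives $\|f\|^2\ge NC^2/(2d+1)$. A Taylor polynomial of degree $O(d+L)$ therefore approximates the state to error $\epsilon$, and Theorem 1 applies. For $N\le2d$, generic state preparation already costs $O(d)$.

## V. Outlook

*Conclusion.* Polynomial states can be prepared with a number of gates proportional to the number of qubits plus the number of coefficients, at exponentially small error. Neither a large filling fraction nor extra qubits are required.

*Open questions.* We do not know whether $O(n+d)$ gates suffice for exact preparation. Our proof is also univariate, and it does not address the decay of the filling fraction with dimension noted in [1].

## Appendix A: Conventions and standard circuits

We use the following circuits, none of which needs ancillas.

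- Any $q$-qubit state costs $O(2^q)$ gates. So does a one-qubit gate that depends arbitrarily on $q$ control qubits, called a multiplexed gate. Any $q$-qubit unitary costs $O(4^q)$ gates [18].
- A gate with $q$ controls costs $O(q^2)$ gates [19], as does the $q$-qubit quantum Fourier transform (QFT).
- The reflection $I-2|0^q\rangle\langle0^q|$ costs $O(q)$ gates [20].

Put $D=d+1$. Let $M=2^m$ be the least power of two with $M\ge C_0(D+L)$, where $C_0$ is a large absolute constant. Implied constants in Appendix B do not depend on $C_0$. We may therefore use any inequality that holds when $M$ and $M/D$ are large enough. It suffices to reach error $2^{-\Omega(M)}$.

For an interval $I$, let $\|g\|_I$ be the $\ell_2$ norm of $g$ over the integers in $I$. Qubits are numbered from the most significant. We use without comment that normalizing two vectors $w,w'$ leaves them at distance at most $2\|w-w'\|/\|w\|$.

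**Definition.** A vector $w\in\mathbb C^N$ is *$\alpha$-loadable* if some circuit $V$ with $O(M)$ gates, acting on the $n$ qubits and $O(1)$ flag qubits, satisfies

$$\big\|\alpha\,(\langle0|_{\rm flags}\otimes I)\,V|0\rangle_{\rm flags}|0^n\rangle-w\big\|\le\alpha\,2^{-\Omega(M)} .$$

Rotating one more flag increases $\alpha$ to any larger value. A linear combination of the two circuits shows that the sum of an $\alpha$-loadable and an $\alpha'$-loadable vector is $(\alpha+\alpha')$-loadable. We use these operations only a constant number of times.

When $N\ge16M$, define

$$J=\min(3m,\,n-m),\quad R_j=2^{-j}N,\quad I_j=[R_j,2R_j),\quad I_j^*=[R_j/4,3R_j),\quad l_j=M/K_j^2 ,$$

where $j\ge2$ and $K_j$ is the power of two in $[j^2,2j^2)$. These parameters have the following properties.

- $R_j\ge M$ for $j\le J$.
- The $l_j$ are nonincreasing, $l_2=M/16\ge d$, and $l_j>M/(4j^4)$.
- The intervals $I_2,\dots,I_J$ partition $[R_J,N/2)$.
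- The $I_j^*$ lie in $[0,N)$ and cover each point at most four times.

## Appendix B: Proof of Theorem 1

The proof uses Lemmas 1–3, which are stated and proved below. Write the Newton series of $p$ as $p(x)=\sum_{k\le d}c_k\binom xk$.

**Step 1: reduction to $n\le M$.** Suppose $n>M$. Lemma 1 and the inequality $\sum_kt^k/k!^2\le e^{2\sqrt t}$ give

$$|p(z)|\le De^{5D}\|p\|/\sqrt N\qquad(|z|\le2N).$$

By Cauchy's estimate, $|p'|\le De^{5D}\|p\|/N^{3/2}$ on $[0,N]$. Rounding each $x$ down to a multiple of $2^{n-M}$ therefore changes the vector $p$ by at most $De^{5D}2^{-M}\|p\|\le2^{-M/2}\|p\|$.

The rounded state is the $M$-qubit state of the polynomial $p(2^{n-M}x)$, tensored with $|+\rangle^{\otimes(n-M)}$. From now on we assume $n\le M$.

Steps 2 and 3 show that $p$ is $O(\|p\|)$-loadable. For $N<16M$ this follows from generic state preparation, so let $N\ge16M$. It is enough to load the restriction of $p$ to $[0,N/2)$. The other half is obtained from $p(N-1-x)$ by flipping all bits.

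**Step 2: splitting near the endpoint.** For $2\le j\le J$ let $q_j=\sum_{k\le l_j}c_k\binom xk$, so that $q_2=p$. For $j<J$ let $r_j=q_j-q_{j+1}$. Let $r_J=q_J$ if $J=3m$, and $r_J=0$ otherwise. Both $q_j$ and $r_j$ have degree at most $l_j$. Telescoping gives

$$p\,\mathbb 1_{[0,N/2)}=w_1+w_2+w_3,\qquad w_1=\sum_{j=2}^Jq_j\mathbb 1_{I_j},\qquad w_2=\sum_{j=2}^Jr_j\mathbb 1_{[0,R_j)} .$$

Here $w_3=0$ if $J=3m$. Otherwise $R_J=M$ and $w_3=q_J\mathbb 1_{[0,M)}$.

Let $|x|\le3R_j$ and $k\le d$, so that $|x|+k\le4R_j$. Lemma 1 gives

$$\Big|c_k\binom xk\Big|\le\frac{D\|p\|}{\sqrt N}\,\frac{(8D^22^{-j})^k}{k!^2}.\tag{1}$$

If $k>l_{j+1}$, then $k!\ge(k/e)^k$ shows that the last factor is at most

$$\big(128e^2(j+1)^82^{-j}D^2/M^2\big)^k\le2^{-k}.$$

The last inequality holds because $(j+1)^82^{-j}$ is bounded and $M/D$ is large. Also $l_{j+1}\ge M/(4(3m+1)^4)\ge2m$. Hence, for every interval $I\subseteq[-3R_j,3R_j]$ containing at most $3R_j$ integers,

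$$\|p-q_j\|_I\le\frac{\|p\|}M,\qquad\|r_j\|_I\le\frac{\|p\|}{\sqrt M}.\tag{2}$$

For $p-q_j$, and for $r_j$ with $j<J$, this follows by summing the terms with $k>l_{j+1}$. Their total norm is at most $D2^{-l_{j+1}}\|p\|$.

The remaining case is $r_J=q_J$ with $J=3m$. There (1) gives $|q_J|\le2D\|p\|/\sqrt N$ on $I$. Since $I$ contains at most $3N/M^3$ integers, (2) follows.

**Step 3: loading the three parts.** By (2) and the bounded overlap of the $I_j^*$,

$$\sum_j\|q_j\|_{I_j^*}^2\le8\|p\|^2+2J\|p\|^2/M^2\le9\|p\|^2 .$$

Lemma 2 shows that $w_1$ is $O(\|p\|)$-loadable.

For $w_2$, take the numbers $\gamma_j\ge1/(2\sqrt J)$ from Lemma 3, and put $g_j(x)=r_j(x-R_j)/\gamma_j$. By (2),

$$\sum_j\|g_j\|^2_{I_j^*}\le4J^2\|p\|^2/M\le\|p\|^2 .$$

Lemma 2 loads $\sum_jg_j\mathbb 1_{I_j}$, and the circuit of Lemma 3 maps this vector to $w_2$.

Finally, $w_3$ is supported on the last $m$ qubits and has norm at most $2\|p\|$. It is loaded directly with $O(M)$ gates. Thus $p$ is $O(\|p\|)$-loadable.

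**Step 4: amplification and removal of the flags.** Suppose $w$ is $O(\|w\|)$-loadable. Increase $\alpha$ until $\|w\|/\alpha=\sin\theta$, with $\theta=\pi/(4k+2)$ for a constant $k\ge1$. The true success amplitude is then $\sin\theta'$, where $|\theta'-\theta|\le2^{-\Omega(M)}$.

After $k$ rounds of amplitude amplification [21], the failure amplitude is $|\cos((2k+1)\theta')|\le2^{-\Omega(M)}$. This prepares $|0\rangle_{\rm flags}\,w/\|w\|$ to error $2^{-\Omega(M)}$. The cost is $O(M)$, since $n\le M$.

Apply this to vectors of the form $w=\psi+e^{i\vartheta}|0\rangle$. Here $\psi$ is a normalized polynomial state of degree at most $d$, and $\vartheta$ is chosen so that $e^{-i\vartheta}\psi(0)\ge0$. Such a vector is $O(1)$-loadable and has norm at least $\sqrt2$. The number of flags needed is bounded by an absolute constant $a_0$. Moreover, the reflection $I-2|w\rangle\langle w|/\|w\|^2$ maps $-e^{i\vartheta}|0\rangle$ to $\psi$.

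If $n\le a_0$, use generic state preparation. Otherwise write

$$|\Psi_p\rangle=\sum_{u\in\{0,1\}^{a_0}}\mu_u|u\rangle|\psi_u\rangle ,$$

omitting zero terms. Each $\psi_u$ is a normalized polynomial state of degree at most $d$ on $n-a_0$ qubits. Let $w_u$ and $\vartheta_u$ be the corresponding vector and phase.

Use the first $a_0$ qubits as the flags, and then flip them from $0^{a_0}$ to $u$. This gives an $n$-qubit circuit $C_u$ that prepares $|u\rangle w_u/\|w_u\|$ to error $2^{-\Omega(M)}$. The operator

$$C_u\big(I-2|0^n\rangle\langle0^n|\big)C_u^\dagger$$

is within $2^{-\Omega(M)}$, in operator norm, of the reflection along that vector. This reflection maps $-e^{i\vartheta_u}|u\rangle|0\rangle$ to $|u\rangle|\psi_u\rangle$ and fixes every state with a different prefix.

Prepare $-\sum_u\mu_ue^{i\vartheta_u}|u\rangle|0\rangle$ and apply these at most $2^{a_0}$ reflections. The result is within $2^{-\Omega(M)}$ of $|\Psi_p\rangle$. The circuit has $O(M)=O(d+L)$ gates and no ancillas. ∎

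### Lemmas for proving Theorem 1

**Lemma 1 (Newton coefficients).** *If $D\le N/2$, then for all complex $z$ and all $k\le d$,*

$$\Big|c_k\binom zk\Big|\le\frac{D\|p\|}{\sqrt N}\,\frac1{k!^2}\left(\frac{2D^2(|z|+k)}N\right)^k .$$

*Proof.* The Hahn polynomials with both parameters zero are

$$Q_r(x)=\sum_{k=0}^r(-1)^k\binom rk\binom{r+k}k\binom xk\Big/\binom{N-1}k .$$

They are orthogonal on $\{0,\dots,N-1\}$, with [23]

$$\|Q_r\|^2=\frac N{2r+1}\prod_{t=1}^r\frac{N+t}{N-t}\ge\frac N{2r+1}.$$

Write $p=\sum_{r\le d}a_rQ_r$. The Cauchy–Schwarz inequality gives $\sum_r|a_r|\le D\|p\|/\sqrt N$. The claim now follows from

$$\binom rk\binom{r+k}k=\frac1{k!^2}\prod_{t=1}^k(r+t)(r+1-t)\le\frac{D^{2k}}{k!^2},$$

together with $\binom{N-1}k\ge(N/2)^k/k!$ and $|\binom zk|\le(|z|+k)^k/k!$. ∎

**Lemma 2 (dyadic pieces).** *Let $16M\le N\le2^M$. For $2\le j\le J$, let $g_j$ be a polynomial of degree at most $l_j$. Then $\sum_jg_j\mathbb 1_{I_j}$ is $\alpha$-loadable with*

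$$\alpha=8\Big(\sum_j\|g_j\|_{I_j^*}^2\Big)^{1/2}.$$

*Proof.* The proof uses Lemmas 4 and 5. We may assume that some $g_j$ is nonzero. Divide the qubits into three registers:

- $A$ consists of the first $J$ qubits.
- $U$ consists of one flag, as its leading bit, followed by the next $m-1$ qubits.
- $Z$ consists of the remaining $\nu=n-J-m+1$ qubits.

*Branch $j$* is the subspace in which $A$ begins with $0^{j-1}1$. To run a circuit only in branch $j$, compute this condition into a flag, control each gate on that flag, and uncompute it. This multiplies the cost by a constant and adds $\mathrm{poly}(m)$ gates.

In a register of dimension $B\ge4$, label the basis states by the integers $-B/4\le v<3B/4$, taken modulo $B$. The leading bit is zero exactly when $0\le v<B/2$.

Write the cyclic shift $w_v\mapsto w_{v+1}$ as $e^{i\hat\omega}$. The QFT diagonalizes $\hat\omega$. Its eigenvalues are $\omega=2\pi k/B\in[-\pi,\pi)$, with $k$ stored in two's complement. For $T(\omega)=\sum_{|t|\le B/4}T_te^{it\omega}$,

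$$(T(\hat\omega)w)_v=\sum_tT_tw_{v+t}\qquad(0\le v<B/2),\tag{3}$$

and no index in this sum wraps around. If $|T|\le1$, two QFTs and a multiplexed gate on a fresh flag apply $T(\hat\omega)$ in the flag-zero component.

*(a) Coarse samples.* Fix $j$ and abbreviate $R=R_j$, $K=K_j$, $\Delta=2R/M$ and $B=2l_j=2M/K^2$. For an integer offset $0\le\sigma<K\Delta$, define

$$|s_j\rangle=\sqrt{K\Delta}\sum_{b=-K/4}^{3K/4-1}\ \sum_{v=-B/4}^{3B/4-1}g_j\big(R+2Rb/K+K\Delta v+\sigma\big)\,|b\rangle|v\rangle .$$

Fix $b$ and let $v$ and $\sigma$ vary. The argument of $g_j$ then runs once through the integers in

$$\big[R+(2b-1)R/K,\ R+(2b+3)R/K\big).$$

Since $K\ge4$, these intervals lie in $I_j^*$, and they cover each point at most twice. The average of $\|s_j\|^2$ over $\sigma$ is thus at most $2\|g_j\|^2_{I_j^*}$. Fix an offset for which $\|s_j\|^2$ is at most this average.

Store $b$ in the first $\log_2K$ qubits of $U$. Store the leading bit of $v$ in a second flag, and its other bits in the next $\log_2B-1$ qubits of $U$. This leaves the last $\log_2K$ qubits of $U$ in the zero state.

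With $\mu^2=\sum_j\|s_j\|^2$, prepare

$$\mu^{-1}\sum_j|0^{j-1}10^{J-j}\rangle_A\,|s_j\rangle .$$

The superposition on $A$ takes $J$ multiply controlled rotations. Branch $j$ then takes $O(KB)=O(M/K_j)$ gates.

*(b) Exact refinement in each branch.* Put the last $\log_2K$ qubits of $U$ in a uniform superposition over $0\le y<K$. Define

$$\eta_y=y/K-\sigma/(K\Delta)\in(-1,1).$$

Apply $\Lambda_{\eta_y}(\hat\omega)/5$ to the register $v$, where $\Lambda$ is the filter of Lemma 4 with $\chi=B/4$. The gate on the flag is multiplexed over $\omega$ and $y$, so it costs $O(BK)=O(M/K_j)$ gates.

We have $\deg g_j\le2\chi$. For $0\le v<B/2$, equation (3) and Lemma 4 show that the new sample point is

$$R+2Rb/K+K\Delta(v+\eta_y)+\sigma=R+\Delta u,\qquad u=bM/K+Kv+y .$$

Modulo $M$, the integer $u$ is exactly the content of $U$. Project onto zero for the leading bit of $v$ and for the filter flag. Branch $j$ then contains

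$$\frac{\sqrt\Delta}{5\mu}\sum_{u=-M/4}^{3M/4-1}g_j(R+\Delta u)|u\rangle_U .\tag{4}$$

The flags can be shared between branches. Since $\sum_j1/K_j<1$, parts (a) and (b) cost $O(M)$ gates in total.

*(c) Shared refinement.* In branch $j$, read the last $J-j$ qubits of $A$, followed by $Z$, as a binary fraction $\eta$. It takes the $\Delta$ values $0,1/\Delta,\dots,1-1/\Delta$. We put $\eta$ in uniform superposition and apply

$$\phi(\hat\omega)\,e^{i\eta\hat\omega}$$

to $U$. Here $\phi$ is the filter of Lemma 4 with $\chi=M/8$.

The QFTs on $U$ and the multiplexed gate for $\phi$ are the same in all branches. They are applied once, at cost $O(M)$.

For the phase, write $\eta=\eta_A+2^{j-J}z$, where $z$ is the binary fraction stored in $Z$. The superposition over $\eta_A$ and the phase $e^{i\omega\eta_A}$ cost $\mathrm{poly}(m)$ gates over all branches.

The remaining phase is $e^{i\kappa z}$, where $\kappa=2^{j-J}\omega$ in branch $j$. Since $\omega$ is linear in the bits of $U$, the operator $\kappa$ is a real combination of at most $Jm$ projectors. Each projector specifies a branch and one bit of $U$, and $\|\kappa\|\le\pi$. Lemma 5 therefore creates the superposition over $z$ and applies this phase with $O(M)$ gates.

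By Lemma 4, replacing $\phi(\hat\omega)e^{i\eta\hat\omega}$ by $\phi(\hat\omega)\Lambda_\eta(\hat\omega)$ changes the operator by $2^{-\Omega(M)}$, uniformly in $j$ and $\eta$. The latter filter has trigonometric degree at most $M/4$. It shifts polynomials of degree at most $M/8$ exactly by $\eta$.

By (3) and (4), the amplitude of $(j,u,\eta)$ for $0\le u<M/2$ is therefore

$$\frac1{5\mu}\,g_j\big(R+\Delta(u+\eta)\big),$$

up to an error of total norm $2^{-\Omega(M)}$. The condition $0\le u<M/2$ says that the leading flag of $U$ is zero.

Finally, in each branch, move the $m-1$ remaining bits of $u$ in front of the bits of $\eta_A$. This costs $\mathrm{poly}(m)$ gates. The $n$ qubits now hold the binary expansion of $R+\Delta(u+\eta)$, which ranges over $I_j$. Since $5\mu\le\alpha$, the lemma follows. ∎

**Lemma 3 (moving intervals to the endpoint).** *There are numbers $\gamma_j\ge1/(2\sqrt J)$ and a circuit with one flag and $\mathrm{poly}(m)$ gates whose flag-zero block maps*

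$$|R_j+x\rangle\mapsto\gamma_j|x\rangle\qquad(2\le j\le J,\ 0\le x<R_j).$$

*Proof.* Let $s=J^{-1/2}$ and $c=\sqrt{1-s^2}$. For $t=J,J-1,\dots,2$ in this order, apply the following unitary to the flag and qubit $t$, conditioned on qubits $1,\dots,t-1$ being zero:

$$|00\rangle\mapsto c|00\rangle+s|11\rangle,\qquad|01\rangle\mapsto s|00\rangle-c|11\rangle,\qquad|10\rangle\mapsto|10\rangle,\qquad|11\rangle\mapsto|01\rangle .$$

The input $|R_j+x\rangle$ has its leading one at qubit $j$, so the steps with $t>j$ do nothing. Step $j$ clears this bit with amplitude $s$. Each later step multiplies the flag-zero component by $c$.

A component whose flag has been raised meets only the rule $|10\rangle\mapsto|10\rangle$ at later steps, so its flag stays raised. Hence $\gamma_j=sc^{j-2}\ge s(1-1/J)^{J/2}\ge s/2$. ∎

**Lemma 4 (filters).** *Let $\chi\ge1$, and let $\lambda_t$ be the Lagrange basis polynomials for the nodes $-\chi,\dots,\chi$. Define*

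$$\Lambda_\eta(\omega)=\sum_{|t|\le\chi}\lambda_t(\eta)e^{it\omega},\qquad\phi(\omega)=\sum_{0\le k\le\chi/2}\binom\chi k\sin^{2k}\tfrac\omega2\,\cos^{2(\chi-k)}\tfrac\omega2=\sum_{|t|\le\chi}\phi_te^{it\omega}.$$

*Then $\sum_t\lambda_t(\eta)g(t)=g(\eta)$ when $\deg g\le2\chi$, and $\sum_t\phi_tg(t)=g(0)$ when $\deg g\le\chi$. For $|\eta|\le1$ and $|\omega|\le\pi$,*

$$|\Lambda_\eta(\omega)|\le5,\qquad0\le\phi(\omega)\le1,\qquad\phi(\omega)\,|\Lambda_\eta(\omega)-e^{i\eta\omega}|=O(e^{-\chi/8}).$$

*Proof.* The first identity is Lagrange interpolation.

The number $\phi(\omega)$ is the probability of at most $\chi/2$ successes in $\chi$ trials with success probability $\sin^2(\omega/2)$. Thus $0\le\phi\le1$, and $\phi=1+O(\omega^{\chi+1})$ near zero. Differentiating at zero gives $\sum_t\phi_tt^k=\delta_{k0}$ for $k\le\chi$, which is the second identity.

Let $G(\eta)=\eta\prod_{t=1}^\chi(\eta^2-t^2)$, so that $|G(\eta)|\le\chi!^2$ for $|\eta|\le1$. We have

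$$(\eta-t)\lambda_t(\eta)=(-1)^{\chi-t}\binom{2\chi}{\chi+t}\frac{G(\eta)}{(2\chi)!}.$$

The binomial theorem then gives

$$\Big|\frac{\partial}{\partial\omega}\big(e^{-i\eta\omega}\Lambda_\eta(\omega)\big)\Big|=\frac{|G(\eta)|}{(2\chi)!}\,\big|2\sin\tfrac\omega2\big|^{2\chi}.$$

Since $\Lambda_\eta(0)=1$,

$$|\Lambda_\eta(\omega)-e^{i\eta\omega}|\le4^\chi\binom{2\chi}\chi^{-1}\int_0^{|\omega|}\sin^{2\chi}\tfrac\tau2\,d\tau .$$

At $|\omega|=\pi$ the right side equals $\pi$, by Wallis' integral. Hence $|\Lambda_\eta|\le1+\pi<5$.

For $|\omega|\le2\pi/3$, the right side is at most $\pi(2\chi+1)(3/4)^\chi=O(e^{-\chi/8})$. For $|\omega|\ge2\pi/3$, we have $\sin^2(\omega/2)\ge3/4$, so Hoeffding's inequality gives $\phi\le e^{-\chi/8}$. ∎

**Lemma 5 (bilinear phase).** *Let $\kappa=\sum_t\kappa_t\Pi_t$ have $O(m^2)$ terms, real coefficients and norm at most $\pi$. Suppose each $\Pi_t$ projects onto a fixed bit pattern of $O(m)$ qubits. Let $z=0.z_1\dots z_\nu$ be stored in a separate register of $\nu\le M$ qubits. Then the isometry*

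$$|\psi\rangle|0^\nu\rangle\mapsto2^{-\nu/2}\sum_ze^{i\kappa z}|\psi\rangle|z\rangle$$

*can be implemented to error $O(m2^{-M})$ with $O(M)$ gates and no further qubits.*

*Proof.* A single bit $z_k$ can be processed directly with $\mathrm{poly}(m)$ gates: a Hadamard, followed by one controlled phase for each $\Pi_t$. Process the first $s_0=\lceil M^{4/5}\rceil$ bits in this way.

The last $m$ bits will also be processed directly, but only at the end. Until then they are zero and serve as the bus. If $\nu\le s_0+m$, all bits are processed directly.

Divide the other bits into blocks $s<k\le2s$, for $s=s_0,2s_0,4s_0,\dots$. The last block may be incomplete. After applying Hadamards to a block, we need the phase $e^{i\kappa\zeta}$, where

$$\zeta=\sum_{k\text{ in the block}}z_k2^{-k}\le2^{-s}.$$

Take $r=\lceil3M/s\rceil$, and let $Q$ be the least power of two exceeding $r(r+1)/2$. Then $Q=O((M/s)^2)=O(M^{2/5})$, so a $Q$-dimensional register fits in the bus.

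Prepare the vector $\xi$ of Lemma 6 on the bus. Apply

$$e^{-iaX}e^{-ibP}e^{iaX}e^{ibP},\qquad a=2^{s/2}\zeta,\quad b=-2^{-s/2}\kappa,$$

and then undo the preparation of $\xi$. Here $a$ and $b$ are diagonal operators on the other registers, so Lemma 6 applies to each of their basis states. Since $s\ge M^{4/5}$,

$$Q(|a|+|b|)\le(1+\pi)Q\,2^{-s/2}\le2^{-s/3}.$$

The phase $e^{-iab}=e^{i\kappa\zeta}$ is therefore applied, and the bus is returned to zero, with error at most $2^{-sr/3}\le2^{-M}$. There are at most $m$ blocks, and their errors add.

It remains to count gates. Both $a$ and $X$ are linear in the bits of their registers, so $e^{\pm iaX}$ takes $O(s\log Q)$ controlled phases. Summed over the doubling sequence of $s\le M$, this is

$$\sum_sO\big(s\,(1+\log(M/s))\big)=O(M).$$

Each $e^{\pm ibP}$ is a product of $O(m^2)$ unitaries on the bus, one controlled by each $\Pi_t$. It costs $Q^2\,\mathrm{poly}(m)$ gates. These gates, the preparations of $\xi$, and the directly processed bits together cost $M^{4/5}\mathrm{poly}(m)=O(M)$. ∎

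**Lemma 6 (finite Weyl relation).** *Let $r\ge1$ and $Q>r(r+1)/2$. Let $X=\mathrm{diag}(0,\dots,Q-1)$. Let $P$ be the Hermitian matrix with zero diagonal and $P_{jk}=-i/(j-k)$ for $j\ne k$. There is a unit vector $\xi$ such that, for all real $a,b$ with $\rho:=Q(|a|+|b|)\le1$,*

$$\big\|e^{-iaX}e^{-ibP}e^{iaX}e^{ibP}\xi-e^{-iab}\xi\big\|\le\rho^r .$$

*Proof.* Let $\mathbf 1$ be the all-ones vector and $E=\mathbf 1\mathbf 1^T$. Then $[X,P]=i(I-E)$, and $\|X\|,\|P\|\le Q$.

Impose the linear conditions

$$\mathbf 1^TP^kX^l\xi=0\qquad(k,l\ge0,\ k+l<r).$$

There are $r(r+1)/2<Q$ of them, so a unit solution $\xi$ exists. In the power series of $\mathbf 1^Te^{itP}e^{i\tau X}\xi$, all terms of total degree below $r$ vanish. For $|t|\le|b|$ and $|\tau|\le|a|$ we obtain

$$|\mathbf 1^Te^{itP}e^{i\tau X}\xi|\le\sqrt Q\sum_{k\ge r}\frac{\rho^k}{k!}\le e\sqrt Q\,\rho^r .$$

Differentiating $e^{-itP}Xe^{itP}$ in $t$ and integrating gives

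$$e^{-ibP}Xe^{ibP}=X-b+Y,\qquad Y=\int_0^be^{-itP}Ee^{itP}\,dt .$$

The operator $Y$ is Hermitian, and $\|Ye^{i\tau X}\xi\|\le e|b|Q\rho^r$ for $|\tau|\le|a|$. Duhamel's formula now yields

$$\big\|\big(e^{ia(X-b+Y)}-e^{ia(X-b)}\big)\xi\big\|\le e|ab|Q\rho^r\le\rho^r ,$$

where we used $|ab|\le1/(4Q^2)$. The first exponential equals $e^{-ibP}e^{iaX}e^{ibP}$. Multiplying by $e^{-iaX}$ completes the proof. ∎

## Appendix C: Proof of Theorem 2

The output is required to be within $\epsilon$ of $|\Psi_p\rangle|0\cdots0\rangle$.

*Total gate count.* For constant $p$, every output qubit must be acted on, so at least $n/2$ gates are needed. This proves the first bound when $n\ge d$.

Suppose $n<d$, and that $G$ gates suffice for every $p$. We may assume $G\le d$, so the circuits involve at most $3d$ qubits. Regard each gate as a two-qubit gate, and replace it by a nearest element of an $(\epsilon/d)$-net of $U(4)$. Such a net exists with $O((d/\epsilon)^{32})$ elements. The replacement moves the output by at most $\epsilon$.

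Since $d\le1/\epsilon$, the number of resulting circuits is at most $\epsilon^{-C_1G}$, for an absolute constant $C_1$.

Because $d<N$, the target states fill the unit sphere of a complex space of dimension $d+1$. By a volume bound, this sphere contains at least $\epsilon^{-d}$ points at pairwise distance more than $4\epsilon$, provided $\epsilon_0$ is small enough. No output is within $2\epsilon$ of two of these points. Hence $G\ge d/C_1$.

*Two-qubit gates.* Let $p(x)=N-1-2x$. A Hadamard on every qubit maps $|\Psi_p\rangle$ to a multiple of

$$\sum_{s=1}^n2^{-s}|0^{s-1}10^{n-s}\rangle .$$

The reduced state of qubit $s$ therefore has eigenvalues $w_s=3\cdot4^{n-s}/(4^n-1)$ and $1-w_s$. For $n\ge2$, both are at least $4^{-s-1}$.

Any state in which qubit $s$ is unentangled is thus at distance at least $2^{-s-1}$ from the target. So every qubit with $s<L-1$ takes part in a two-qubit gate. This requires at least $\frac12\min(n,L-2)$ such gates. ∎

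## Appendix D: Proof of Theorem 3

We use Cauchy's estimate in the following form. If $f$ is entire and $|f|\le C$ on $|z|\le2r$, then its degree-$k$ Taylor polynomial has error at most $C2^{-k}$ on $[-r,r]$.

*(a)* If $N<12d$, use generic state preparation. Otherwise, note that $f$ is a trigonometric polynomial of degree at most $d$, bounded by one on the real line. Bernstein's inequalities give $|f'|\le d$ there, and $|f(z)|\le e^{d|\mathrm{Im}\,z|}$ in the complex plane.

The first bound shows that $|f|\ge1/3$ on a subinterval of $[-1,1]$ of length $1/(3d)$. This subinterval contains at least $N/(12d)$ grid points, so $\|f\|^2\ge N/(108d)$.

By the second bound, the degree-$k$ Taylor polynomial has relative $\ell_2$ error at most $\sqrt{108d}\,e^{2d}2^{-k}$. Choose $k=O(d+L)$ to make this at most $\epsilon/4$. Then apply Theorem 1 with error $\epsilon/2$.

*(b)* By Bernstein's approximation theorem, $f$ has degree-$k$ polynomial approximations with uniform error $e^{-\Omega(k)}$. Also $\|f\|^2/N$ converges to a positive constant. Degree $O(L)$ therefore suffices for all large $n$, and Theorem 1 applies. For the finitely many other $n$, any nonzero sampled vector is prepared at constant cost.

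*(c)* Both functions are entire and have $f(0)=1$. For some $\gamma\ge0$ they satisfy

$$|f(z)|\le e^{\gamma|z|^2}\quad(z\in\mathbb C),\qquad0\le f(y)\le e^{-\gamma y^2}\quad(|y|\le1).\tag{5}$$

For the Gaussian, take $\gamma=\beta/2$. For the Kaiser window, let $j_k$ be the positive zeros of the Bessel function $J_0$. The product formula $I_0(u)=\prod_k(1+u^2/j_k^2)$ gives

$$W_\beta(z)=\prod_k\Big(1-\frac{\beta^2}{\beta^2+j_k^2}\,z^2\Big).$$

So (5) holds with $\gamma=\sum_k\beta^2/(\beta^2+j_k^2)$.

Put $\Gamma=n+L+2$. Let $t\ge0$ be the largest integer with $\gamma4^{-t}\ge\Gamma$, or let $t=0$ if there is none. With $r=2^{-t}$ we have $\gamma r^2<4\Gamma$.

At grid points outside $[-r,r)$, (5) gives $f\le e^{-\Gamma}$. On $|z|\le2r$ it gives $|f|\le e^{16\Gamma}$. A Taylor polynomial of degree $O(\Gamma)$ therefore has error at most $e^{-\Gamma}$ on $[-r,r]$.

Replace $f$ by this polynomial on $[-r,r)$, and by zero elsewhere. The vector changes by at most $\sqrt N e^{-\Gamma}\le\epsilon/4$, while $\|f\|\ge1$.

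If $t\ge n$, the new state is $|0^n\rangle$. Otherwise it is a polynomial state on the last $n-t$ qubits, with its sign bit copied to the first $t$ qubits. Theorem 1 with error $\epsilon/2$, followed by $t$ CNOT gates, prepares it with $O(n+L)$ gates and no ancillas. ∎
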